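\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\eper}{{\bf e}_\perp}
\newcommand{\epar}{{\bf e}_\parallel}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Viscous Streaming Theory for Diffusion and Relative Diffusion
in Random Surface Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffusion and relative diffusion of particles on random deep-water waves
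are calculated from the free-surface Navier--Stokes equations, to lowest order
in the wave amplitude and for arbitrary viscosity. The normal diffusion known
for an ideal fluid does not survive any positive viscosity. For every
stationary, isotropic, band-limited Gaussian wave field, the variance of the
drift grows at least as $t\ln t$. For waves on a sharp dispersion curve it
grows as $t^{3/2}$, and the relative diffusivity is proportional to the
separation at large distances. These exponents are the same for capillary and
gravity waves, and the prefactors are found in closed form. The limit of
vanishing viscosity is singular: the relative diffusivity stays at least four
times its ideal-fluid value at every separation.
\end{abstract}

\maketitle

\section{Introduction}

Particles floating on disordered surface waves commonly spread faster than
Brownian particles. The variance of their displacement along an axis behaves
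as $V(t)\sim t^\lambda$. On capillary Faraday waves one measures
$\lambda=1.6$--$1.9$ below the wavelength and $\lambda=1.0$--$1.3$ above it
\cite{Faraday,ELA}. A value near $1.6$ has been reported for paddle-driven
gravity waves, where eddies and a mean circulation take part \cite{DelGrosso}.
Dye patches in the ocean have a variance growing as $t^{2.34}$ and a
diffusivity growing as the power $1.15$ of their size \cite{Okubo}.

Egu\'{\i}luz, Levinsen and Alstr{\o}m \cite{ELA} related such exponents to the
Kolmogorov spectra of weak wave turbulence \cite{ZLF}. They obtained
$\lambda=16/9$ and $1$ for capillary waves. For gravity waves they obtained
$\lambda=8/3$ and $12/5$, with relative diffusion exponents $5/4$ and $7/6$.
Their argument starts from the orbital velocity and assumes a relation between
its spatial and temporal correlations. At small amplitude, however, the
orbital velocity gives only a bounded displacement, and transport is due to
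the drift of second order.

Herterich and Hasselmann \cite{HH} calculated the fluctuations of this drift
in an ideal fluid. They found normal diffusion, with a relative diffusivity
that saturates at large separation. The theory was extended by Weichman and
Glazman \cite{WG}, and the related Lyapunov exponents were studied in
Ref.~\cite{Lyap}. Anomalous exponents were derived by Balk \cite{Balk} for
spectra extending to arbitrarily long waves, and ballistic spreading was found
numerically for unidirectional waves \cite{FS}. These calculations omit the
flow generated by viscosity. That flow is known to remain finite as the
viscosity $\nu$ tends to zero, both for a single wave \cite{LH} and for two
crossing waves \cite{Filatov,PV}, where it is strongest at small crossing
angles. Viscous mass transport under long-crested random waves was considered
by Chang \cite{Chang}. The idea that weak damping can change dispersion by
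random waves drastically is due to B\"uhler, Grisouard and Holmes-Cerfon
\cite{Buhler}. They treated internal waves and obtained a larger, but finite,
diffusivity.

Here we solve the problem of Herterich and Hasselmann for a viscous fluid. As
in their work, the first-order waves are Gaussian, and $V(t)$ is the variance
of the second-order drift. The relative diffusivities $D_L(R)$ and $D_N(R)$
refer to two particles initially a distance $R$ apart. They are the long-time
limits of the variance of the relative drift, along and normal to the
separation, divided by $2t$. All three quantities are of fourth order in the
amplitude. We calculate them without a closure or a boundary-layer
approximation. Higher orders are not treated.

Let $S(k)$ be the isotropic elevation spectrum, with
$\langle\eta^2\rangle=\int S\,d\bk$. Let $\omega_k$ be the dispersion relation
and $c_k=d\omega_k/dk>0$ the group velocity. For large $R$ and large $t$ we
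find
\be
D_L(R)\simeq wR,\qquad D_N(R)\simeq 2wR,\qquad
V(t)\simeq\frac{\Gamma(1/4)^2}{\sqrt2\,\pi}\,w\,\nu^{1/2}\,t^{3/2},
\label{main}
\ee
where $\simeq$ means that the ratio tends to one. The single velocity
\be
w=\frac{128\pi^2}{3}\int\frac{k^5\omega_k^2\,\chi^2S(k)^2}{c_k}\,dk
\label{w}
\ee
contains an explicit factor $\chi$ between $1/2$ and $1$, which tends to $1$
as $\nu\to0$. If the dispersion curve has a width $\gamma$, these laws hold
while $R$ and $\sqrt{\nu t}$ are small compared with $c_k/\gamma$. For a
continuous space-time spectrum the ultimate laws are $D_L\propto\ln R$ and
$V\propto t\ln t$. We also show that no band-limited isotropic spectrum gives
a slower growth of $V$.

\section{Surface drift and viscous stress}
\label{drift}

The fluid is infinitely deep and has unit density. Its surface is clean, and
the waves are sustained by an applied pressure. Particles are labeled by
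${\bf a}=(\bx,z)$, $z\le0$, and have positions $\bX({\bf a},t)$ with
$\det\nabla\bX=1$. We write $(\nabla\bW)_{ij}=\partial_jW_i$ and denote the
symmetric part of this matrix by $e(\bW)$. Dots and colons denote contractions
without complex conjugation.

Let $\bW({\bf a})$ be a divergence-free test field with $W_z=0$ at $z=0$. Its
image $\widetilde\bW=(\nabla\bX)\bW$ is divergence-free in physical space and
tangent to the moving surface. We multiply the Navier--Stokes equation by
$\widetilde\bW$ and integrate over the fluid. Pressure and gravity drop out.
So does the surface term, because the surface stress is normal. Moreover
\[
\ddot\bX\cdot\widetilde\bW=\bW\cdot
\Big\{\partial_t\big[(\nabla\bX)^T\dot\bX\big]
-\tfrac12\nabla|\dot\bX|^2\Big\},
\]
and the gradient integrates to zero. This leaves an exact viscous form of
Kelvin's theorem,
\be
\frac{d}{dt}\int\big[(\nabla\bX)^T\dot\bX\big]\cdot\bW\,d{\bf a}
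+2\nu\int e_X(\dot\bX):\nabla_X\widetilde\bW\,d{\bf a}=0,
\label{kelvin}
\ee
where the subscript $X$ marks derivatives in physical space.

We expand $\bX={\bf a}+\bxi+\bxi^{(2)}+\cdots$. At first order,
Eq.~(\ref{kelvin}) is the linearized equation with zero tangential stress. For
an elevation $e^{i(\bk\cdot\bx-\omega t)}$ its solution is \cite{Lamb}
\be
\bxi=\big(i\hat\bk f'/k,\;f\big)\,e^{i(\bk\cdot\bx-\omega t)},\qquad
f(z)=(1+2i\delta)e^{kz}-2i\delta e^{\mu z},
\label{lin}
\ee
with $\delta=\nu k^2/\omega$, $\mu^2=k^2-i\omega/\nu$ and $\re\mu>0$. Indeed
$(\partial_z^2-k^2)(\partial_z^2-\mu^2)f=0$, while $f=1$ and $f''+k^2f=0$ at
$z=0$. The normal stress condition only determines the pressure needed to
sustain the wave.

All waves are taken from a band $0<k_-\le k\le k_+$,
$0<\omega_-\le\omega\le\omega_+$, and $0<\nu\le\nu_0$ with $\nu_0$ arbitrary.
Constants $C$ and symbols $O(\cdot)$ may depend on the band and on $\nu_0$,
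and later on the spectrum, but not on $\nu$. Put $A=\nabla\bxi$ and
$E=e(\dot\bxi)$. We have $\delta|\mu|^2\le C$ and
$\re\mu\ge\max(k,|\mu|/\sqrt2)$. Hence $f$, $f'$ and $f''$ are $O(e^{kz})$,
while $f'''=O(e^{kz}+|\mu|e^{z\re\mu})$. It follows that
\be
|\bxi|+|A|+|E|+|\nabla_\bx A|+|z\,\partial_zA|\le Ce^{k_-z/2},\qquad
\int_{-\infty}^0|\partial_zA|\,dz\le C.
\label{wavebound}
\ee
The derivatives of $\ln\mu$ and $\ln\delta$ with respect to $k$ and $\omega$
are bounded. The first bound therefore also holds for the derivatives of the
depth profiles of $A$ and $E$ with respect to $\bk$ and $\omega$.

At second order, incompressibility requires
$\nabla\cdot\bxi^{(2)}=\frac12{\rm tr}A^2=\frac12\nabla\cdot(A\bxi)$. We
separate this part, as in Ref.~\cite{SR}, and write
\be
\bxi^{(2)}=\tfrac12A\bxi+\bze+\bY .
\ee
Here $\bze$ is the superposition of linear solutions (\ref{lin}) that makes
$Y_z=0$ at $z=0$. Since $|f'(0)/k|=|\mu-k|/|\mu+k|\le1$, the horizontal
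surface displacement in each mode of $\bze$ is no larger than the vertical
one. In a stationary sea, whose height is bounded in mean square, $\bxi$,
$A\bxi$ and $\bze$ are thus bounded orbital motions. The drift is $\bY$, and
its velocity $\bu=\dot\bY$ is divergence-free and tangent to $z=0$.

To the order needed,
\[
\nabla_X\dot\bX=\dot A+\nabla\dot\bxi^{(2)}-\dot AA,\qquad
\nabla_X\widetilde\bW=\nabla\bW+(\bW\cdot\nabla)A+A\nabla\bW-(\nabla\bW)A .
\]
The field $\bze$ solves the linear equation and drops out of
Eq.~(\ref{kelvin}), which becomes
\be
\int\big[\dot\bu\cdot\bW+2\nu\,e(\bu):e(\bW)\big]d{\bf a}
=-\nu\int(N_1+N_2+N_3+N_4)\,d{\bf a},
\label{second}
\ee
where
\begin{align*}
N_1&=\nu^{-1}\bW\cdot\partial_t\big[A^T\dot\bxi
+\tfrac12\partial_t(A\bxi)\big], &
N_2&=\partial_t\nabla(A\bxi):e(\bW),\\
N_3&=2E:\big[A\nabla\bW-(\nabla\bW)A\big]-2(\dot AA):e(\bW), &
N_4&=2E:(\bW\cdot\nabla)A .
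\end{align*}

Consider the part of $\bu$ driven by the product of wave 1 and the complex
conjugate of wave 2. At the surface it is $\bH\,e^{i(\bq\cdot\bx-\Omega t)}$,
and we define
\be
\bq=\bk_1-\bk_2,\qquad \Omega=\omega_1-\omega_2,\qquad
m^2=q^2-i\Omega/\nu,\quad \re m\ge q .
\ee
Let $\epar$ and $\eper$ be horizontal unit vectors along and normal to $\bq$.
To extract $\bH$ we take Eq.~(\ref{second}) per unit area, with
\be
\bW_\perp=(\eper e^{mz},\,0)\,e^{-i\bq\cdot\bx},\qquad
\bW_\parallel=(\epar h',\,iqh)\,e^{-i\bq\cdot\bx},\qquad
h(z)=\frac{e^{mz}-e^{qz}}{m-q}.
\ee
For both fields $(-i\Omega-\nu\nabla^2)\bW$ is a gradient. After integration
by parts the left side of Eq.~(\ref{second}) is therefore
$\nu\,\bu\cdot\partial_z\bW$ at $z=0$. Since $h'(0)=1$ and $h''(0)=m+q$,
\be
mH_\perp=-\sum_j\int_{-\infty}^0N_j[\bW_\perp]\,dz,\qquad
(m+q)H_\parallel=-\sum_j\int_{-\infty}^0N_j[\bW_\parallel]\,dz .
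\label{exact}
\ee

We now isolate the singular part of $\bH$. From $|h|\le|z|e^{qz}$ and
$h'=e^{mz}+qh$, both test fields satisfy
\be
|\bW|\le C,\qquad |W_z|\le q|z|,\qquad |\nabla\bW|\le C|m|,\qquad
\int_{-\infty}^0e^{k_-z}|\bW|\,dz\le\frac{C}{|m|}.
\label{testbound}
\ee
For the last bound, use $|h|\le4/|m|$ when $|m|\ge2q$, and $|m|\le4k_+$
otherwise. By Eqs.~(\ref{wavebound}) and (\ref{testbound}), the integral of
$N_1$ is at most $C|\Omega|/(\nu|m|)\le C|m|$. The integrals of $N_2$, of
$N_3$, and of the part of $N_4$ containing $W_z$ are also $O(|m|)$. In the
rest of $N_4$ we may replace $\bW$ by its surface value, with an error
$O(|m|)$. We may then replace wave 2 by wave 1, with an error $O(q+|\Omega|)$.
This too is $O(|m|)$, because $|\Omega|\le\min(\omega_+,\nu|m|^2)$.

For a single wave $E=-i\omega\,e(\bxi)$ and $\nabla_\bx=i\bk$. What remains of
the right sides of Eq.~(\ref{exact}) is thus $\bT\cdot\eper$ and
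$\bT\cdot\epar$, where
\[
\bT=4\omega\bk\,I,\qquad
I=\int_{-\infty}^0|e(\bxi)|^2dz
=\int_{-\infty}^0\Big[2|f'|^2+\frac{|f''+k^2f|^2}{2k^2}\Big]dz .
\]
Integration by parts, with the equation and boundary conditions for $f$, gives
\[
2k^2I=(\mu^2+2k^2)f'(0)-f'''(0)
-(\mu^2-k^2)\int_{-\infty}^0\big(|f'|^2+k^2|f|^2\big)dz .
\]
The boundary terms add up to $k(\mu^2-k^2)+4k^3\mu/(\mu+k)$, and $\mu^2-k^2$
is imaginary. Taking the real part, we get $I=2k\chi$ with
\be
\chi=\re\frac{\mu}{\mu+k}=1-\frac{k}{2\re\mu}.
\ee
We have shown that, uniformly in the two waves and in the viscosity,
\be
\bH=\frac{\bT\cdot\eper}{m}\,\eper+\frac{\bT\cdot\epar}{m+q}\,\epar+O(1),
\qquad \bT=8\chi k\omega\,\bk ,
\label{key}
\ee
with $\bT$ evaluated for wave 1. The vector $\nu\bT$ is the dissipation
divided by the phase velocity, that is, the virtual wave stress of
Longuet-Higgins \cite{LH}. The stress is proportional to $\nu$, but so is the
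friction that balances it. For the terms driven at the sum frequency,
$|m|^2\ge2\omega_-/\nu_0$, and the same estimates give a bounded kernel.

The full kernel can be found when $\nu\to0$ at fixed $\varpi=\Omega/\nu$. Let
$k_1,k_2\to k$, and fix the angle $\theta\ne0$ between the waves. By
Eq.~(\ref{wavebound}) and dominated convergence we may put $f=e^{kz}$ in
$N_1$, $N_3$ and $N_4$. The integral of $N_2$ is $O(\Omega)$ and vanishes.
Define
\[
\bn=(i\hat\bk_1,1),\qquad \bn'=(-i\hat\bk_2,1),\qquad
p=\bn\cdot\bn'=1+\cos\theta,
\]
\[
\bQ=k(\bn+\bn')=(i\bq,2k),\qquad
\bU=-i\omega kp\,(\bn-\bn')=\omega p\,(\bk_1+\bk_2).
\]
Apart from exponentials, the two factors have $\bxi=\bn,\ \bn'$ and
$A=k\,\bn\bn,\ k\,\bn'\bn'$. Multiplying them, and omitting the common factor
$e^{2kz+i\bq\cdot\bx}$, we find
\[
A^T\dot\bxi=-\bU,\qquad
\dot AA=-A\dot A=\tfrac12(\bU\bQ-\bQ\bU),\qquad
E:\partial_jA=-k^2p\,U_j .
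\]
Now $\bU$ is parallel to $\eper$, so every $N_j[\bW_\parallel]$ vanishes. For
$\bW_\perp$ we use $i\varpi=q^2-m^2$ and $2k^2p=4k^2-q^2$ to get
\[
N_1+N_3+N_4=\big[(q^2-m^2)-2(q^2+2km)-(4k^2-q^2)\big]U_\perp e^{(2k+m)z}
=-(2k+m)^2U_\perp e^{(2k+m)z}.
\]
Equation (\ref{exact}) then gives
\be
\bH\to\Big(1+\frac{2k}{m}\Big)\bU,\qquad
|\bU|=4k\omega\cos^3(\theta/2).
\label{limit}
\ee
The term $\bU$ is the Stokes drift of Ref.~\cite{HH}. The second term is the
streaming known for two weakly damped crossing waves \cite{Filatov,PV}, which
provides a check on Eq.~(\ref{second}).

\section{Spatial correlations and pair diffusion}

Let the first-order elevation be
$\eta=\int e^{i(\bk\cdot\bx-\omega t)}dZ+{\rm c.c.}$ The amplitudes are
circular Gaussian with $\langle|dZ|^2\rangle=dF/2$, where $F$ is an isotropic
measure on the band, of total mass $\langle\eta^2\rangle$. The mean drift
vanishes by isotropy. By Wick's theorem the difference-frequency part of the
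surface drift has the correlation
\be
\langle u_i(\bx+\bR,t)\,u_j(\bx,0)\rangle
=\frac14\iint H_iH_j^*\,e^{i(\bq\cdot\bR-\Omega t)}\,dF_1dF_2 .
\label{corr}
\ee
The sum-frequency part is uncorrelated with it and gives a bounded
displacement. To pass from velocities to displacements, one replaces
$e^{-i\Omega t}$ by
\[
\varphi_t(\Omega)=\frac{4\sin^2(\Omega t/2)}{\Omega^2},\qquad
\int\varphi_t\,d\Omega=2\pi t .
\]

We first consider waves near a dispersion curve,
\be
dF=S(k)\,d\bk\,P(ds),\qquad\omega=\omega_k+s,\qquad\gamma=\int|s|\,P(ds).
\label{line}
\ee
Here $S$ is bounded and piecewise continuous, $c_k$ is continuous and
positive, and the line shape $P$ is a probability distribution. A sharp line
has $\gamma=0$. Given $k_1$, $s_1$ and $s_2$, the frequency $\Omega$
determines $k_2$. For any rotation-invariant function $g$ of the two waves we
then have $\iint g\,dF_1dF_2=2\pi\int[g]_\Omega\,d\Omega$, where
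\be
[g]_\Omega=\iint P(ds_1)P(ds_2)\int dk_1\,
\frac{k_1k_2S(k_1)S(k_2)}{c_{k_2}}\int_{-\pi}^{\pi}g\,d\theta .
\label{bracket}
\ee
We shall also use
\be
q^2=(k_1-k_2)^2+4k_1k_2\sin^2(\theta/2)\ge(2k_-\theta/\pi)^2,\qquad
|k_1-k_2|\le C\big(|\Omega|+|s_1|+|s_2|\big).
\label{geom}
\ee

For the relative displacement, $e^{i\bq\cdot\bR}$ in Eq.~(\ref{corr}) is
replaced by $2(1-\cos\bq\cdot\bR)$. Averaging over the angle $\phi$ between
$\bq$ and $\bR$ produces the functions
\[
b_L(y)=\overline{\sin^2\!\phi\,[1-\cos(y\cos\phi)]}=\frac12-\frac{J_1(y)}{y},
\qquad
b_N(y)=\overline{\cos^2\!\phi\,[1-\cos(y\cos\phi)]}.
\]
By Eq.~(\ref{key}),
\be
|\bH|^2\,b_{L,N}(qR)\le\frac{CR^2}{1+q^2R^2}.
\label{dom}
\ee
At fixed $R$ the coefficient of $\varphi_t(\Omega)$ is therefore bounded, and
it is continuous at $\Omega=0$. Fej\'er's theorem gives
\be
D_L(R)=\pi^2\big[\,|H_\perp|^2b_L(qR)+|H_\parallel|^2b_N(qR)\,\big]_0 ,
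\label{DL}
\ee
and $D_N$ is obtained by exchanging $b_L$ and $b_N$.

Let $R\to\infty$ with $\gamma R\to0$, and put $\theta=y/(k_1R)$. The products
$Rs_1$ and $Rs_2$ tend to zero in probability. By Eq.~(\ref{geom}),
$qR\to|y|$, and $\bq$ becomes perpendicular to $\bk_1$. Equation (\ref{key})
then gives $|H_\perp|/R\to|\bT|/|y|$ and $H_\parallel/R\to0$. The bound
(\ref{dom}) supplies the integrable majorant $C/(1+y^2)$, so that
\[
\frac{D_{L,N}}{R}\simeq2\pi^2\int\frac{kS^2|\bT|^2}{c_k}\,dk
\int_0^\infty\frac{b_{L,N}(y)}{y^2}\,dy .
\]
Since $\int_0^\infty(1-\cos ay)\,y^{-2}dy=\pi|a|/2$, the last integral is
$1/3$ for $b_L$ and $2/3$ for $b_N$. With $|\bT|^2=64\chi^2k^4\omega_k^2$ we
obtain
\be
D_L\simeq wR,\qquad D_N\simeq2wR\qquad(R\to\infty,\ \gamma R\to0),
\label{linear}
\ee
uniformly in $\nu$, where $w$ is given by Eq.~(\ref{w}).

For a sharp line and $\nu\to0$ the diffusivity is known at all separations.
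The bound (\ref{dom}) allows us to insert Eq.~(\ref{limit}) in
Eq.~(\ref{DL}). With $\psi=|\theta|/2$ and $m=q=2k\sin\psi$,
\be
\lim_{\nu\to0}D_L=64\pi^2\int\frac{k^4\omega_k^2S^2}{c_k}\,\Phi(kR)\,dk,\qquad
\Phi(\rho)=\int_0^{\pi/2}\cos^6\!\psi\,\Big(1+\frac1{\sin\psi}\Big)^2
b_L(2\rho\sin\psi)\,d\psi .
\label{Phi}
\ee
The ideal-fluid result has $1$ in place of $(1+1/\sin\psi)^2$. The limit
therefore exceeds it by a factor of at least four, for every $S$ and every
$R$.

For large $\rho$ we have $\Phi\simeq2\rho/3$. For small $\rho$ we use
$b_L(y)\simeq y^2/16$. The integrals of $\cos^6\psi\,\sin^j\psi$ are
$5\pi/32$, $1/7$ and $5\pi/256$ for $j=0,1,2$, and so
$\Phi\simeq(45\pi/1024+1/14)\rho^2$. Close pairs thus have the same
enhancement for all spectra,
\be
\lim_{R\to0}\,\lim_{\nu\to0}\,\frac{D_L}{D_L^{\rm ideal}}
=9+\frac{512}{35\pi}\approx13.7 .
\ee

We now insert the Kolmogorov spectra, cut off outside the band, in
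Eq.~(\ref{Phi}). If $\omega_k\propto k^\alpha$ and the wave action spectrum is
$n_k\propto k^{-\beta}$, then $S\propto kn_k/\omega_k$, and the weight of
$\Phi(kR)$ is $k^{7-\alpha-2\beta}$.

Capillary waves have $\alpha=3/2$ and $\beta=17/4$ \cite{ZLF}, which gives
$D_L\propto R^2\int_{k_-R}^{k_+R}\rho^{-3}\Phi\,d\rho$. The integral converges
at large $\rho$ and is logarithmic at small $\rho$. Hence
\be
D_L\propto R^2\ln\frac1{k_-R}\quad(k_+^{-1}\ll R\ll k_-^{-1}),\qquad
D_L\simeq wR\quad(R\gg k_-^{-1}).
\ee
There is a crossover at the driving wavelength, but no saturation beyond it.

Gravity waves have $\alpha=1/2$, with $\beta=4$ in the energy cascade and
$\beta=23/6$ in the inverse cascade \cite{ZLF}. The weights are $k^{-3/2}$ and
$k^{-7/6}$. In an ideal fluid $\Phi$ is replaced by a bounded function, the
integral converges at both ends, and the inertial range has
$D_L^{\rm ideal}\propto R^{1/2}$ and $R^{1/6}$. With viscosity, $D_L/wR$ is
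the average of the bounded function $3\Phi(kR)/(2kR)$ with weight $k^{-1/2}$
or $k^{-1/6}$. Both weights are integrable at $k=0$, so the average tends to
one when $k_+R\to\infty$, however small $k_-$ is. For both cascades
\be
D_L\simeq wR\qquad(R\gg k_+^{-1}).
\ee
The linear law covers the whole inertial range, and its coefficient is set by
the shortest waves.

\section{Temporal correlations and narrow lines}

For a single particle, Eq.~(\ref{corr}) gives the variance along one axis as
\be
V(t)=\frac18\iint|\bH|^2\varphi_t(\Omega)\,dF_1dF_2+O(1)
=t\int G(x/t)\,\varphi_1(x)\,dx+O(1),
\label{V}
\ee
where the bounded term is nonnegative and $G$ is the frequency spectrum of the
drift. For the waves (\ref{line}), $G(\Omega)=(\pi/4)[\,|\bH|^2]_\Omega$.

Put $\kappa=(|\Omega|/\nu)^{1/2}$, so that $|m|^2=(q^4+\kappa^4)^{1/2}$.
Equations (\ref{key}) and (\ref{geom}) give
\be
G(\Omega)\le C(1+1/\kappa).
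\label{Gbound}
\ee
Let $\kappa\to0$ with $\gamma/\kappa\to0$, and put $\theta=\kappa y/k_1$.
Since $|\Omega|=\nu\kappa^2$, Eq.~(\ref{geom}) shows that
$(k_1-k_2)/\kappa\to0$ in probability. Thus $q/\kappa\to|y|$, and $\bq$ again
becomes perpendicular to $\bk_1$. By Eq.~(\ref{key}),
$\kappa^2|\bH|^2\to|\bT|^2(1+y^4)^{-1/2}$, with the majorant $C/(1+y^2)$.
Hence
\be
\kappa\,G\simeq\frac\pi4\int\frac{kS^2|\bT|^2}{c_k}\,dk
\int_{-\infty}^\infty\frac{dy}{\sqrt{1+y^4}}
=\frac{3w}{8\pi}\,\frac{\Gamma(1/4)^2}{2\sqrt\pi}.
\label{Gsing}
\ee
The spectrum of the drift velocity diverges as $|\Omega|^{-1/2}$.

In Eq.~(\ref{V}) we have $\kappa=(|x|/\nu t)^{1/2}$. Divide by $t\sqrt{\nu t}$
and let $\nu t\to\infty$. By Eq.~(\ref{Gbound}) the integrand is dominated by
$C(1+|x|^{-1/2})\varphi_1(x)$, so we may use Eq.~(\ref{Gsing}) under the
integral. Since $\int|x|^{-1/2}\varphi_1\,dx=8\sqrt{2\pi}/3$, we obtain
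\be
V(t)\simeq\frac{\Gamma(1/4)^2}{\sqrt2\,\pi}\,w\,\nu^{1/2}t^{3/2}
\qquad(\nu t\to\infty,\ \gamma\sqrt{\nu t}\to0),
\label{three}
\ee
uniformly in $\nu$. This completes the derivation of Eq.~(\ref{main}). The
exponent $\lambda=3/2$ depends neither on the spectrum nor on the dispersion
relation. It persists up to times of order $c_k^2/(\nu\gamma^2)$, far beyond
the coherence time $1/\gamma$ of weakly damped waves.

The ideal-fluid law is recovered as a transient. Take a sharp line and let
$\nu\to0$ at fixed $\tau=\nu t$. Equations (\ref{limit}), (\ref{V}) and
(\ref{Gbound}) give the entire crossover,
\be
\frac Vt\to16\pi\int dx\,\varphi_1(x)\int dk\,\frac{k^4\omega_k^2S^2}{c_k}
\int_0^{\pi/2}d\psi\,\cos^6\!\psi\,
\bigg|1+\frac{2k}{(4k^2\sin^2\psi-ix/\tau)^{1/2}}\bigg|^2 .
\ee
As $\tau\to0$ the last factor tends to one, and $V/t\to2D_0$, where
\be
D_0=\frac{5\pi^3}{2}\int\frac{k^4\omega_k^2S^2}{c_k}\,dk
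\ee
is the diffusivity of Ref.~\cite{HH} for isotropic waves. For a spectrum
concentrated near one wavenumber, Eq.~(\ref{three}) reads
$V/(2D_0t)\approx8.0\,(\nu k^2t)^{1/2}$. The two asymptotes therefore meet
well within one viscous damping time of the waves.

\section{Temporal correlations and broad lines}

Next suppose that $F$ has a fixed continuous density $F(k,\omega)$, and define
\be
M=\int\chi^2k^4\omega^2F(k,\omega)^2\,d\bk\,d\omega .
\ee
We use $\bq$ and $\Omega$ as variables in place of $\bk_2$ and $\omega_2$.
Then
\[
G(\Omega)=\frac18\int d\bq\int|\bH|^2F_1F_2\,d\bk_1d\omega_1 .
\]
By Eq.~(\ref{key}), $G\le C(1+|\ln\kappa|)$. The region $q\le\kappa$ and any
region where $q$ is bounded away from zero contribute $O(1)$. For
$\kappa\ll q\ll k_-$ we have $m\simeq q$ and $F_2\to F_1$. The average of
$|\bH|^2$ over the direction of $\bk_1$ is then
$\frac12(1+\frac14)|\bT|^2/q^2$, and the inner integral is asymptotic to
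$40M/q^2$. Thus $G\simeq10\pi M\ln(k_-/\kappa)$, and dominated convergence in
Eq.~(\ref{V}) gives
\be
V(t)\simeq10\pi^2M\,t\ln(\nu k_-^2t).
\label{log}
\ee
The relative diffusivity is $\pi/2$ times the same double integral at
$\Omega=0$, with the factors $b_L$ and $b_N$ inserted as in Eq.~(\ref{DL}).
By Eq.~(\ref{dom}) the region $q\le1/R$ contributes $O(1)$, and both factors
tend to $1/2$ for $qR\gg1$. Hence
\be
D_L\simeq D_N\simeq20\pi^2M\ln(k_-R).
\ee

Finally, let $F$ be any nonzero isotropic measure on the band. We allow $V$ to
be infinite. For $r\ge(\nu t)^{-1/2}$, let $B_r$ be the set of pairs of waves
with $q\le r$ and $|\Omega|\le1/t$. On this set $|m|^2\le2r^2$ and
$\varphi_t\ge t^2/2$. Equation (\ref{key}) gives $|\bH|\ge|\bT|/(2|m|)-C$.
There is thus a constant $r_0$ such that $|\bH|^2\ge1/(Cr^2)$ on $B_r$ for
$r\le r_0$.

The band can be divided into $n\le Ct/r^2$ cells, of diameter at most $r$ in
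$\bk$ and $1/t$ in $\omega$. Two waves from the same cell form a pair in
$B_r$. By the Cauchy--Schwarz inequality,
\[
\iint_{B_r}dF_1dF_2\ge\sum_{\rm cells}F({\rm cell})^2
\ge\frac{\langle\eta^2\rangle^2}{n}
\ge\frac{\langle\eta^2\rangle^2r^2}{Ct}.
\]
Let $r$ run through the values $r_02^{-j}\ge(\nu t)^{-1/2}$, $j\ge0$. For a
given pair of waves, the sum of $r^{-2}$ over the sets $B_r$ containing it is
at most $4/3$ of its largest term. Consequently
$|\bH|^2\varphi_t\ge C^{-1}t^2\sum_rr^{-2}{\bf 1}_{B_r}$. Each value of $r$
contributes at least $\langle\eta^2\rangle^2t/C$ to the first form of
Eq.~(\ref{V}), and the number of values grows as $\ln(\nu t)$. For all
sufficiently large $\nu t$ we conclude that
\be
V(t)\ge C^{-1}\langle\eta^2\rangle^2\,t\ln(\nu k_-^2t),
\ee
where $C$ depends only on the band and on $\nu_0$. No spectrum of this class
gives a finite diffusivity, and Eq.~(\ref{log}) shows that the order $t\ln t$
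is attained.

\section{Conclusions}

At lowest order in the amplitude, particles on random waves over a deep
viscous fluid are always superdiffusive. Nearly parallel waves exert a surface
stress that varies over long distances, and the currents it drives decay
slowly. For narrow lines the diffusion exponent is $3/2$ and the relative
diffusion exponent is $1$, for capillary and gravity waves alike. The
ideal-fluid theory gives $1$ and $0$ in the same limits. Eliminating $w$ from
Eq.~(\ref{main}) gives a relation that can be tested without measuring the
spectrum,
\be
\frac{V(t)}{\nu^{1/2}t^{3/2}}\,\frac{R}{D_L(R)}\to
\frac{\Gamma(1/4)^2}{\sqrt2\,\pi}\approx2.96 .
\ee

One may further approximate the separation by a Markov process with the
diffusivities (\ref{linear}). Its density then obeys
$\partial_t\mathcal P=R^{-1}\partial_R(wR^2\partial_R\mathcal P)$, with the
solution $\mathcal P=e^{-R/wt}/(2\pi w^2t^2)$ and
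$\langle R^2\rangle=6w^2t^2$. This step is an additional assumption, since our
diffusivities are evaluated at the initial separation.

We have not bounded the higher orders in the steepness $\epsilon$, and can only
estimate when they matter. Let $\ell$ stand for $R$ or $\sqrt{\nu t}$. Since
$w\sim\epsilon^4\omega/k$, advection of the currents should be negligible for
$w\ell\ll\nu$, or $k\ell\ll\delta/\epsilon^4$. Refraction by the currents and
three-wave collisions should be negligible for $k\ell\ll\epsilon^{-2}$. In
addition $\ell$ must be smaller than the depth and width of the vessel.

A capillary cascade requires $\epsilon^2\gg\delta$. These estimates thus leave
a scaling range in capillary wave turbulence when
$\epsilon^4\ll\delta\ll\epsilon^2$. The large-scale exponents $1.0$--$1.3$ of
the Faraday experiments lie between our results for broad and narrow lines,
although those waves are steep and phase locked to the drive. A self-sustained
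gravity cascade requires $\epsilon^4\gtrsim\delta$, so our gravity-wave
results apply to spectra maintained at smaller amplitude. The pair exponents
$1$ and $2$ are not far from Okubo's $1.15$ and $2.34$, but an application to
the ocean would require a theory of the nonlinear, rotating currents.

\end{document}
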